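# Linear stability of BSSN black hole evolutions for all subextremal spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We adjust the BSSN equations with multiples of the constraints and combine them with explicit evolution equations for the lapse and shift. We prove that the resulting system, linearized about an excised Kerr-Schild black hole, is stable for every spin $|a|<M$. For any smooth, compactly supported perturbation, without symmetry and with arbitrary constraint violations, all variables converge to a time-independent solution on every bounded region. No parameter has to be tuned to the spin.

## I. Introduction

The interpretation of gravitational wave signals relies on simulations of black holes, many of which use the BSSN formulation [1]. A basic test of such a scheme is whether a single stationary black hole stays stationary. The test becomes harder as the spin approaches its extremal value.

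Alcubierre and Brügmann [2] evolved an excised Schwarzschild black hole stably in octant symmetry, but found an instability without this symmetry. Yo, Baumgarte and Shapiro (YBS) [3] removed it by adding constraints to the evolution equations. Their runs settled to equilibrium without symmetry for $a=0$, and in equatorial symmetry for spins up to about $0.9M$. Further modifications were developed in [4]. Spins of $0.99M$ and above have since been simulated with punctures [5] and with a generalized harmonic code [6]. Each of these results concerns particular data and a finite time.

Analytical work on BSSN has established local well-posedness [7] and causal propagation of the constraints [8]. Growth rates of the constraints have been estimated with frozen coefficients [9]. We know of no proof of long-term stability for a complete BSSN system on a rotating black hole.

More is known about Einstein's equations themselves. Using mode stability [11], Häfner, Hintz and Vasy (HHV) [10] proved linear stability for all $|a|<M$ in a generalized harmonic formulation. Their gauge contains a small modification that is not explicit, and their asymptotic expansion includes terms growing linearly in time. Nonlinear stability was proved recently [12], for constraint-satisfying data and in gauges adapted to the solution. These theorems do not apply to a free BSSN evolution, which has its own constraint-violating modes and whose gauge must be fixed in advance.

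In this paper we give an explicit BSSN system and prove, for all $|a|<M$, the linearized continuum version of the behavior that YBS observed. We use two results as input, the HHV theorem and Price's law for scalar waves [13]. The proof shows that constraint violations fall into the hole, that the linearly growing terms are absent, and that the remaining gauge dynamics reduces to four convergent scalar waves.

Sections II and III fix our notation for the BSSN equations and the background. Section IV describes the adjustments, and Sec. V the gauge and the excision boundary. We state and prove the theorem in Sec. VI and discuss its scope in Sec. VII. Two appendices contain far-zone estimates and a volume integral for the ADM momentum. We set $G=c=1$.

## II. The BSSN formulation

Let $\alpha$ be the lapse and $\beta^i$ the shift. The spatial metric and extrinsic curvature are written as
$$\gamma_{ij}=e^{4\phi}\tilde\gamma_{ij},\qquad K_{ij}=e^{4\phi}\tilde A_{ij}+\tfrac13\gamma_{ij}K .$$
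As in [3], we impose $\det\tilde\gamma_{ij}=1$ and $\tilde\gamma^{ij}\tilde A_{ij}=0$ by eliminating one component of each tensor. The remaining constraints are
$$\mathcal H=R+K^2-K_{ij}K^{ij},\qquad \mathcal M_i=D_jK^j{}_i-D_iK,\qquad \mathcal G^i=\tilde\Gamma^i-\tilde\gamma^{jk}\tilde\Gamma^i_{jk}.$$
We set $Z_i=\frac12\tilde\gamma_{ij}\mathcal G^j$ and write $O(Z)$ for terms linear in the undifferentiated $Z_i$.

With $d/dt=\partial_t-\mathcal L_\beta$, the evolution equations are
$$\frac{d\phi}{dt}=-\tfrac16\alpha K,\qquad \frac{d\tilde\gamma_{ij}}{dt}=-2\alpha\tilde A_{ij},\tag{1}$$
$$\frac{dK}{dt}=\alpha\big(\tilde A_{ij}\tilde A^{ij}+\tfrac13K^2\big)-D^iD_i\alpha,\tag{2}$$
$$\frac{d\tilde A_{ij}}{dt}=\alpha\big(K\tilde A_{ij}-2\tilde A_{ik}\tilde A^k{}_j\big)+e^{-4\phi}\big(\alpha R^B_{ij}-D_iD_j\alpha\big)^{TF},\tag{3}$$
$$\begin{aligned}\partial_t\tilde\Gamma^i={}&2\alpha\big(\tilde\Gamma^i_{jk}\tilde A^{jk}-\tfrac23\tilde\gamma^{ij}K_{,j}+6\tilde A^{ij}\phi_{,j}\big)-2\tilde A^{ij}\alpha_{,j}+\tilde\gamma^{jk}\beta^i{}_{,jk}\\&+\tfrac13\tilde\gamma^{ij}\beta^k{}_{,jk}+\beta^j\tilde\Gamma^i{}_{,j}-\tilde\Gamma^j\beta^i{}_{,j}+\tfrac23\tilde\Gamma^i\beta^j{}_{,j}.\end{aligned}\tag{4}$$
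Here $R^B_{ij}$ is the Ricci tensor computed with the evolved $\tilde\Gamma^i$,
$$R^B_{ij}=R_{ij}+\tilde\gamma_{k(i}\mathcal G^k{}_{,j)}+\mathcal G^k\tilde\Gamma_{(ij)k}=R_{ij}+2D_{(i}Z_{j)}+O(Z).$$
The corresponding Hamiltonian constraint is $\mathcal H^B=\mathcal H+2D^iZ_i+O(Z)$.

Equation (4) is obtained by differentiating $-\tilde\gamma^{ij}{}_{,j}$ in time and adding $2\alpha\tilde\gamma^{ij}\mathcal M_j$. It therefore implies $dZ_i/dt=\alpha\mathcal M_i+O(Z)$.

## III. Black holes in Kerr-Schild coordinates

Define spheroidal coordinates by $x+iy=(r+ia)\sin\theta\,e^{i\varphi}$ and $z=r\cos\theta$. The Kerr metric is
$$g_{\mu\nu}=\eta_{\mu\nu}+\frac{2Mr}{\Sigma}\ell_\mu\ell_\nu,\qquad \ell_\mu=(1,\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta),$$
with $\Sigma=r^2+a^2\cos^2\theta$. The horizons $r_\pm=M\pm\sqrt{M^2-a^2}$ are the roots of $\Delta=r^2-2Mr+a^2$. The scalar wave operator is
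$$\Sigma\,\Box=-(\Sigma+2Mr)\partial_t^2+4Mr\,\partial_t\partial_r+2M\partial_t+\partial_r\Delta\,\partial_r+2a\,\partial_r\partial_\varphi+\nabla^2_{S^2}.\tag{5}$$

From its coefficients we read off the radial shift and the radial light speed $c_r=\alpha\sqrt{\gamma^{rr}}$ relative to the normal observers,
$$\beta^r=\frac{2Mr}{\Sigma+2Mr},\qquad \Big(\frac{c_r}{\beta^r}\Big)^2=1+\frac{\Delta(\Sigma+2Mr)}{4M^2r^2}.\tag{6}$$
For $r\ge M$ we have $\Sigma+2Mr\le4r^2$ and $\Delta\le(r-M)^2$. Hence, for every spin,
$$\beta^r\ge\frac{M}{2r},\qquad c_r\le\frac rM\,\beta^r.\tag{7}$$

We will also need the harmonic coordinates of Cook and Scheel [14], which here take the form
$$X^0=t-2M\ln\frac{r-r_-}{M},\qquad X^i=x^i-M\ell_i .\tag{8}$$
Thus $X^1+iX^2=(r-M+ia)\sin\theta\,e^{i\varphi}$ and $X^3=(r-M)\cos\theta$. Substitution into (5) gives $\Box X^A=0$. The Jacobian $\det(\partial X^A/\partial x^\mu)=[(r-M)^2+a^2\cos^2\theta]/\Sigma$ is positive for $r>M$, and $\nabla_\mu\nabla_\nu X^A=O(r^{-2})$ at large $r$.

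## IV. Adjusting the BSSN equations

We keep (1) and (3), and replace (2) and (4) with
$$\frac{dK}{dt}=\text{rhs of (2)}+\tfrac14\alpha\,\mathcal H^B,\tag{9}$$
$$\partial_t\tilde\Gamma^i=\text{rhs of (4)}-\big(\chi+\tfrac23\big)\mathcal G^i\beta^j{}_{,j}-2\alpha(1-m)\tilde\gamma^{ij}\mathcal M_j,\qquad m=\frac{M^2}{4r^2}.\tag{10}$$
The term containing $\chi$ is the YBS adjustment. Our results hold for any real $\chi$.

Adjustable multiples of the Hamiltonian and momentum constraints appear in [7, 15], and their effect on the constraint speeds is described in [8]. We choose them so that these speeds are smaller than the infall speed of the normal observers. Transport along a timelike vector field also underlies the constraint damping of [16].

To find the constraint propagation equations, let $\partial_\perp=\alpha^{-1}d/dt$. Equations (1), (3) and (9) amount to the ADM equations with a term $f_{ij}$ added to $\partial_\perp K_{ij}$. Its trace-free part is that of $2D_{(i}Z_{j)}+O(Z)$. Its trace is $f=\frac14\mathcal H^B-\mathcal H$, because (2) differs from the ADM equation for $K$ by $-\alpha\mathcal H$. Therefore
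$$f_{ij}=2D_{(i}Z_{j)}-\tfrac14\gamma_{ij}\mathcal H^B+O(Z).$$

Let $\simeq$ denote equality up to terms linear in $\mathcal H$, $\mathcal M_i$, $Z_i$ and $D_iZ_j$. The ADM propagation equations [17], with the added term, are
$$\partial_\perp\mathcal H\simeq-2D^i\mathcal M_i,\qquad \partial_\perp\mathcal M_i\simeq-\tfrac12D_i\mathcal H+D^j(f_{ij}-\gamma_{ij}f).$$
Since
$$f_{ij}-\gamma_{ij}f=2D_{(i}Z_{j)}-\gamma_{ij}D^kZ_k+\tfrac12\gamma_{ij}\mathcal H+O(Z),$$
the gradient of $\mathcal H$ cancels. In terms of $Z_{ij}=D_iZ_j$ and $\mathcal N=\mathcal H+2m^{-1}D^iZ_i$ we obtain
$$\partial_\perp Z_i=m\mathcal M_i+O(Z),\qquad \partial_\perp Z_{ij}\simeq mD_i\mathcal M_j,\qquad \partial_\perp\mathcal M_j\simeq D^iZ_{ij},\qquad\partial_\perp\mathcal N\simeq0.\tag{11}$$
This is a closed symmetric hyperbolic system with speeds $0$ and $\pm\sqrt m$ relative to the normal observers.

## V. Gauge conditions and excision

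We require the fixed functions (8) to remain harmonic with respect to the evolved metric. This means $\Box x^\lambda=-F^\lambda$, where
$$F^\lambda=\frac{\partial x^\lambda}{\partial X^A}\Big(\gamma^{ij}-\frac{\beta^i\beta^j}{\alpha^2}\Big)\partial_i\partial_jX^A.$$
Writing out $\Box t$ and $\Box x^i$ in BSSN variables gives
$$(\partial_t-\beta^j\partial_j)\alpha=-\alpha^2(K+\alpha F^t),\tag{12}$$
$$(\partial_t-\beta^j\partial_j)\beta^i=\alpha^2e^{-4\phi}\big[\tilde\Gamma^i-\tilde\gamma^{ij}\partial_j(2\phi+\ln\alpha)\big]-\alpha^2(F^i+\beta^iF^t).\tag{13}$$
These are harmonic slicing and a first-order Gamma-driver, with algebraic source terms. We use the evolved $\tilde\Gamma^i$ in (13), so the two equations are equivalent to $\Box X^A=0$ when $\mathcal G^i=0$. The Kerr-Schild data are a stationary solution of the complete system (1), (3), (9), (10), (12), (13).

This system is strongly hyperbolic. To see this, freeze the coefficients at a point and transform to $\alpha=1$, $\beta^i=0$, $\gamma_{ij}=\delta_{ij}$. The principal part becomes the linearization about flat space with constant $m$. Let $u$ solve this frozen system.

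By (11), the solution $\partial_t(\partial_t^2-m\nabla^2)u$ satisfies all constraints. It is then a vacuum perturbation in harmonic gauge, and so obeys the wave equation. Hence
$$\partial_t(\partial_t^2-m\nabla^2)(\partial_t^2-\nabla^2)u=0 .$$
The normalized principal symbol is thus annihilated by the polynomial $\lambda(\lambda^2-m)(\lambda^2-1)$, whose roots are real and distinct for $0<m<1$. The symbol is diagonalizable, and its spectral projectors are polynomials in the symbol, which yields a smooth symmetrizer. Separating characteristic cones for this purpose is an idea used in [18].

We excise the region $r<r_0$, where
$$M<r_0<r_+ .$$
At $r_0$ we have $\Delta<0$, so $c_r<\beta^r$ by (6). All characteristics leave the domain there, and no boundary condition is needed.

Extending the coefficients across the boundary, the standard theory [19] gives a smooth solution of the linearized system for all $t\ge0$. It depends only on the data in its causal past. Indeed, the constraints propagate causally by (11), and the metric components obey wave equations with the constraints as sources. In particular, compactly supported data remain supported in $|x|\le t+\text{const}$.

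## VI. Stability results

Let $u$ denote the linear perturbation of $(\phi,\tilde\gamma_{ij},K,\tilde A_{ij},\tilde\Gamma^i,\alpha,\beta^i)$, and $h_{\mu\nu}$ the associated perturbation of the spacetime metric.

**Theorem.** *Let $|a|<M$, $M<r_0<r_+$ and $\chi\in\mathbb R$. Linearize (1), (3), (9), (10), (12) and (13) about the Kerr-Schild data on $r\ge r_0$. Let $u(0)$ be smooth and vanish for $r\ge R_0$, but be otherwise arbitrary. Then:*

1. *The linearized constraints vanish for $t\ge T=2R_0^2/M$.*
2. *There is a smooth, time-independent solution $u_\infty$ such that, for every $r_1$ and $k$, the norm $\|u(t)-u_\infty\|_{C^k(r_0\le r\le r_1)}$ tends to zero and is square integrable in $t$. The same holds for all time derivatives of $u-u_\infty$.*
3. *The limit $u_\infty$ is pure gauge. It describes the original black hole, with unchanged mass and spin.*

Below, $\rho=|x|$, and $\|\cdot\|$ is the $L^2$ norm over space and $t\ge0$. For stationary fields, $O(\rho^p)$ includes the statement that each derivative gains a factor $1/\rho$. We fix $\epsilon=1/10$, although the following two results hold for any small $\epsilon>0$.

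**(A) Vacuum perturbations.** We state in Kerr-Schild coordinates the result of HHV [10] (Theorem 3.2 and its precise versions in Sec. 8, with the gauge potentials of Lemmas 6.1, 6.2 and Proposition 6.5). There is a stationary gauge operator
$$\Upsilon_\nu(h)=\nabla^\mu\big(h_{\mu\nu}-\tfrac12g_{\mu\nu}h^\lambda{}_\lambda\big)+(\text{terms algebraic in }h\text{, supported in bounded }r)$$
with the following property. Let $h'$ be a smooth solution of the linearized vacuum equations with $\Upsilon(h')=0$ and compact spatial support. Then, for bounded $r$ and together with all derivatives,
$$h'=\hat h+O(t^{-1+\epsilon}),\qquad \hat h=\dot g+\mathcal L_Bg+\mathcal L_{W_0+tW_1}g.\tag{14}$$
Here:

- $\dot g$ is a variation of the Kerr-Schild metric with respect to its mass and spin vector.
- $B=v^i(t\partial_i+x^i\partial_t)$ generates a boost.
- $W_0=O(\rho^\epsilon)$ and $W_1=O(\rho^{-1+\epsilon})$ are stationary, and $W_1=0$ if $v=0$.

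Moreover $\Upsilon(\hat h)=0$. It follows from (14) that $\hat h=\hat h_0+t\hat h_1$, with $\hat h_0=O(\rho^{-1+\epsilon})$ and $\hat h_1=O(\rho^{-2+\epsilon})$.

**(B) Scalar waves** [13]. On $r\ge M$, solutions of $\Box\psi=0$ with smooth data in a fixed compact set are $O(t^{-3})$ for bounded $r$, together with all derivatives. The constants are bounded by Sobolev norms of the data. Also, for every stationary $Q=O(\rho^{-3+\epsilon})$, the equation $\Box\psi=Q$ has a smooth stationary solution $\psi=O(\rho^{-1+\epsilon})$.

### A. Constraint violations

The linearized constraints satisfy (11) with background coefficients. The energy density
$$e=m\mathcal M_i\mathcal M^i+Z_{ij}Z^{ij}+Z_iZ^i+\mathcal N^2$$
therefore obeys
$$\partial_t(\sqrt\gamma\,e)+\partial_i(\sqrt\gamma\,J^i)=O(e),\qquad J^i=-\beta^ie-2\alpha m\,Z^{ij}\mathcal M_j .$$
The Cauchy-Schwarz inequality and (7) give
$$J^r\le\big(-\beta^r+\sqrt m\,c_r\big)e\le-\tfrac12\beta^re\le-\frac{M}{4r}\,e .$$

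Let $E(t)$ be the integral of $e$ over $r\ge\varrho(t)$, where $\varrho^2=\max(r_0^2,\,R_0^2-Mt/2)$. The boundary term in $dE/dt$ is a surface integral of $J^r-\dot\varrho\,e$. It is nonpositive because $-\dot\varrho\le M/(4\varrho)$.

The solution has compact support on finite time intervals, so $dE/dt\le CE$ on each of them. Since $E(0)=0$, we have $E\equiv0$. This proves part 1.

### B. Physical perturbations

For $t\ge T$, the tensor $h$ solves the linearized vacuum equations. Let $\xi$ solve the wave equation $\Upsilon(\mathcal L_\xi g)=\Upsilon(h)$ with zero Cauchy data at $t=T$, and set
$$h'=h-\mathcal L_\xi g .\tag{15}$$
Both $\xi$ and $h'$ have compact spatial support, and (A) applies to $h'$. We first extend the local statement (14) to a global estimate.

Let $\vartheta(t)$ rise smoothly from 0 to 1 on $[T,T+1]$. Let $\omega$ be a smooth function of $\rho/t$ that equals 1 for $\rho\le t$ and 0 for $\rho\ge2t$. Define
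$$\tilde h=\vartheta\,(h'-\omega\hat h).$$

At large $\rho$, both $h'$ and $\hat h$ satisfy the Lorenz condition. They therefore solve
$$\Box h_{\mu\nu}+2R_\mu{}^\lambda{}_\nu{}^\sigma h_{\lambda\sigma}=0 .$$
In Cartesian components this equation has the form treated in Lemma 1 of Appendix A. We apply the lemma to $\zeta\tilde h$, where $\zeta(x)$ is a cutoff to large $\rho$. The source has three parts:

- Derivatives of $\vartheta$ give a term with compact support in spacetime.
- Derivatives of $\zeta$ give a term with compact spatial support, which is $O(t^{-1+\epsilon})$ by (14).
- Derivatives of $\omega$ give a term of size $O(t^{-3+\epsilon})$, supported in $t\le\rho\le2t$.

Each part, and each of its derivatives, remains in $L^2$ after multiplication by $t^{1/4}\rho^{5/8}$. For the second part the relevant integral is $\int^\infty t^{-3/2+2\epsilon}dt$, and for the third it is $\int^\infty t^{-5/4+2\epsilon}dt$. Using Lemma 1 at large $\rho$ and (14) at bounded $\rho$, we conclude that
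$$\|\rho^{-11/8}\tilde h\|<\infty,\qquad \|\rho^{-5/8}\partial^j\tilde h\|<\infty\quad(j\ge1).\tag{16}$$

### C. Absence of drift

We now show that $v=0$ in (14). For a fixed constant vector $c$, Appendix B constructs a linear functional $I$ on each slice with
$$|I[k]|\le C\int\rho^{-2}\big(|\partial k|+\rho^{-1}|k|\big)\,d^3x,\qquad I[h']=0,\qquad I[\hat h]=\pm16\pi M\,c\cdot v.\tag{17}$$
For $t\ge T+1$, linearity gives
$$I[\hat h]=I[(1-\omega)\hat h]-I[\tilde h].$$
The first term on the right is an integral over $\rho\ge t$ and is $O(t^{-1+\epsilon})$.

The tensor $\tilde h$ is supported in $\rho\le Ct$, where the spatial $L^2$ norm of $\rho^{-11/8}$ is $O(t^{1/8})$. Hence
$$|I[\tilde h]|\le Ct^{1/8}n(t),\qquad n(t)^2=\int\big(\rho^{-5/4}|\partial\tilde h|^2+\rho^{-13/4}|\tilde h|^2\big)d^3x .$$
By (16), $n$ is square integrable. Since $t^{-1/8}$ is not, $t^{1/8}n(t)\to0$ along some sequence $t\to\infty$.

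Thus $c\cdot v=0$ for every $c$. It follows that $v=0$ and $W_1=0$, so $\hat h=\hat h_0$ is stationary.

### D. Gauge perturbations

It remains to control $\xi$ in (15). The linearization of our gauge condition is $\Xi^A(h)=0$, where
$$\Xi^A(h)=-h^{\mu\nu}\nabla_\mu\nabla_\nu X^A-\nabla^\mu\big(h_{\mu\nu}-\tfrac12g_{\mu\nu}h^\lambda{}_\lambda\big)\nabla^\nu X^A .$$
Put $\xi^A=\xi^\mu\partial_\mu X^A$. Because $R_{\mu\nu}=0$ and $\Box X^A=0$,
$$\Xi^A(\mathcal L_\xi g)=-2\nabla^\mu\xi^\nu\nabla_\mu\nabla_\nu X^A-(\Box\xi^\nu)\nabla_\nu X^A=-\Box\xi^A .$$

The condition $\Upsilon(h')=0$ removes all derivatives of $h'$ from $\Xi^A(h')$. Applying $\Xi^A$ to (15) therefore gives four decoupled scalar equations,
$$\Box\xi^A=S^{A\mu\nu}h'_{\mu\nu},\qquad S^{A\mu\nu}=O(\rho^{-2}),\tag{18}$$
with stationary coefficients $S^{A\mu\nu}$. This decoupling is the reason for choosing (12) and (13).

By Sec. VI C, the function $S^{A\mu\nu}\hat h_{\mu\nu}=O(\rho^{-3+\epsilon})$ is stationary. By (B), there are stationary functions $\xi^A_\infty=O(\rho^{-1+\epsilon})$ with $\Box\xi^A_\infty=S^{A\mu\nu}\hat h_{\mu\nu}$. The differences $\psi^A=\vartheta\,(\xi^A-\omega\xi^A_\infty)$ satisfy
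$$\Box\psi^A=S^{A\mu\nu}\tilde h_{\mu\nu}-\vartheta\,[\Box,\omega]\,\xi_\infty^A+(\text{a term with compact support in spacetime}).$$

By (16), the first term and its derivatives lie in $L^2$ after multiplication by $\rho^{5/8}$. The same is true of the second term, which is $O(t^{-3+\epsilon})$ and supported in $t\le\rho\le2t$. Lemma 2 of Appendix A now shows that all derivatives of $\psi^A$ are square integrable over $t\ge0$, $r\le r_1$.

The Jacobian of (8) is stationary and invertible on $r\ge r_0$, so the same holds for $\xi^\mu-\xi^\mu_\infty$. Together with (14) and (15), this gives square integrability over $t\ge T$, $r\le r_1$ of all derivatives of $h-h_\infty$, where
$$h_\infty=\hat h+\mathcal L_{\xi_\infty}g$$
is stationary. Sobolev embedding then gives convergence in every $C^k$. For $t\ge T$, each BSSN variable is a local expression in $h$ and its first derivatives. This proves part 2.

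For part 3 we use the conserved charges of linearized gravity [20]. Each Killing field of the background defines a two-form, linear in $h$ and $\nabla h$, that is closed for vacuum perturbations. Its integral over a sphere vanishes for pure gauge perturbations. For $\dot g$ it equals the change in mass, or in the corresponding component of angular momentum.

Since $h$ has compact spatial support, its charges vanish on every sphere for $t\ge T$. Passing to the limit on a fixed sphere shows that the charges of $\dot g$ vanish. Hence $\dot g=0$ if $a=0$, and $\dot g$ is at most a rotation of the spin axis otherwise. In both cases $h_\infty$ is pure gauge. This completes the proof. ∎

Strong hyperbolicity and the arguments of Secs. VI A–C do not depend on the form of the algebraic source $F^\lambda$. If it is replaced by a source whose linearized gauge condition is $\Upsilon(h)=0$, then $\xi=0$. In that less explicit gauge the theorem holds with the rate $u-u_\infty=O(t^{-1+\epsilon})$ for every $\epsilon>0$.

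## VII. Summary

We have given a strongly hyperbolic BSSN system that is linearly stable about every subextremal Kerr-Schild black hole. All variables, including the lapse and shift, settle to equilibrium for arbitrary compactly supported perturbations. Compared with YBS [3], the range of spins grows from about $0.9M$ to all $|a|<M$, and no symmetry is needed at any spin. The conclusion holds for infinite time and for every value of $\chi$. Compared with HHV [10], on whose theorem the proof rests, the result covers the BSSN equations, holds in an explicit gauge, and excludes linear growth for these data.

The theorem concerns the linearized differential equations without an outer boundary, and we have performed no simulations. It does not cover finite-difference errors, nonlinear effects, 1+log slicing or $|a|=M$. In the explicit gauge it gives no pointwise rate.

The small value of $m$ at large $r$ may be inconvenient in a code. The proof uses only that $m$ is smooth and stationary, that $0<m<1$, and that $m\le M^2/(4r^2)$ for $r\le R_0$. It can therefore be raised outside the region of the initial perturbation.

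## Appendix A: Far-zone estimates

### 1. Systems of wave equations

We set $M=1$ and $\langle\rho\rangle=1+\rho$. Consider, at large $\rho$, the operator
$$\mathcal P=g^{\mu\nu}\partial_\mu\partial_\nu+b^\mu\partial_\mu+q,$$
with stationary matrices $b^\mu=O(\rho^{-2})$ and $q=O(\rho^{-3})$. Using a cutoff on the scale $\rho_*$, let $\mathcal P_*$ equal $\mathcal P$ for $\rho\ge\rho_*$ and the flat wave operator for $\rho\le\rho_*/2$.

**Lemma 1.** *Let $\rho_*$ be sufficiently large. Let $\mathcal P_*U=Q$ on $\mathbb R^{1+3}$, where $U$ is smooth, vanishes for $t\le0$ and is supported in $\rho\le C(1+t)$. Then*
$$\|\langle\rho\rangle^{-5/8}\partial U\|+\|\langle\rho\rangle^{-13/8}U\|\le C\|\langle\rho\rangle^{5/8}Q\|.\tag{A1}$$
*If $\langle\rho\rangle^{5/8}\partial^jQ\in L^2$ for all $j\ge0$, then $\langle\rho\rangle^{-5/8}\partial^jU\in L^2$ for all $j\ge1$. If also $t^{1/4}\langle\rho\rangle^{5/8}Q\in L^2$, then $\langle\rho\rangle^{-11/8}U\in L^2$.*

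*Proof.* Inequality (A1) is a Morawetz estimate of a standard type [21]. Let $w=1-\langle\rho\rangle^{-1/4}$, and multiply $-\mathcal P_*U$ by
$$\Lambda\,\partial_tU+w\,\partial_\rho U+\frac w\rho\,U .$$
Up to a spacetime divergence, the flat wave operator contributes
$$\tfrac12w'\big(|\partial_tU|^2+|\partial_\rho U|^2\big)+\Big(\frac w\rho-\frac{w'}2\Big)|\nabla_{\rm ang}U|^2-\frac{w''}{2\rho}|U|^2 .$$
Since $w$ is concave and $w(0)=0$, we have $w/\rho\ge w'$. The expression is therefore bounded below by a positive multiple of $\langle\rho\rangle^{-5/4}|\partial U|^2+\langle\rho\rangle^{-13/4}|U|^2$.

For a large constant $\Lambda$, the boundary term at the final time is nonnegative by Hardy's inequality. After integration by parts, the remaining terms of $\mathcal P_*$ contribute at most $C(\rho^{-2}|\partial U|^2+\rho^{-4}|U|^2)$, supported in $\rho\ge\rho_*/2$. This is smaller than the positive terms by a factor $O(\rho_*^{-3/4})$ and can be absorbed. Applying Cauchy-Schwarz to the source term gives (A1).

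For the second claim, apply (A1) to $\partial_t^kU$. The operator $g^{ij}\partial_i\partial_j$ in $\mathcal P_*$ is uniformly elliptic. Interior estimates on unit balls then bound the higher spatial derivatives inductively.

For the last claim we use the fractional integral
$$\mathcal JU(t)=\frac1{\Gamma(1/4)}\int_0^t(t-t')^{-3/4}\,U(t')\,dt',$$
which commutes with $\mathcal P_*$. The kernel $(t-t')^{-3/4}t'^{-1/4}$ is homogeneous of degree $-1$, and $\int_0^1(1-y)^{-3/4}y^{-3/4}dy<\infty$. Schur's test therefore gives $\|\mathcal JQ\|_{L^2_t}\le C\|t^{1/4}Q\|_{L^2_t}$ at each point $x$.

By (A1), both $\langle\rho\rangle^{-13/8}\mathcal JU$ and $\langle\rho\rangle^{-5/8}\partial_t\mathcal JU$ lie in $L^2$. Since $U=\partial_t^{1/4}\mathcal JU$, Plancherel's theorem gives, at each $x$,
$$\|U\|_{L^2_t}\le\|\mathcal JU\|_{L^2_t}^{3/4}\,\|\partial_t\mathcal JU\|_{L^2_t}^{1/4}.$$
Hölder's inequality in $x$ completes the proof, because $\frac34\cdot\frac{13}8+\frac14\cdot\frac58=\frac{11}8$. ∎

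### 2. Scalar waves on Kerr

**Lemma 2.** *Let $\Box\psi=Q$ on $r\ge r_0$, where $\psi$ is smooth, vanishes for $t\le0$ and is supported in $\rho\le C(1+t)$. If $\rho^{5/8}\partial^jQ\in L^2$ for all $j$, then every derivative of $\psi$ is square integrable over $t\ge0$, $r\le r_1$, for every $r_1$.*

*Proof.* Take $\mathcal P=\Box$ in Lemma 1. Let $\zeta$ equal 0 for $\rho\le\rho_*$ and 1 for $\rho\ge2\rho_*$, and let $U$ be the retarded solution of $\mathcal P_*U=\zeta Q$. By Lemma 1, all derivatives of $U$ are square integrable over bounded spatial regions and $t\ge0$. Furthermore,
$$\Box(\psi-\zeta U)=(1-\zeta^2)Q-[\Box,\zeta]U=:Q_1 .$$
The source $Q_1$ is supported in $\rho\le2\rho_*$, and all its derivatives are in $L^2$.

By Duhamel's principle and (B), for each $k$ there is an $N$ such that
$$\|(\psi-\zeta U)(t)\|_{C^k(r\le r_1)}\le C\int_0^t(1+t-t')^{-3}\,\|Q_1(t')\|_{H^N}\,dt' .$$
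The kernel is integrable, so the left side is square integrable by Young's inequality. Time derivatives commute with $\Box$ and are estimated in the same way. ∎

## Appendix B: Evaluation of the ADM momentum

We write the ADM momentum as a volume integral, as in [22]. Let $\pi^{ij}=\sqrt\gamma\,(K^{ij}-\gamma^{ij}K)$. Let $Y$ be a stationary spatial vector field that vanishes near $r_0$ and equals a constant vector $c$ at large $\rho$. Then
$$2\,\partial_j(\pi^j{}_iY^i)=\pi^{ij}\mathcal L_Y\gamma_{ij}+2\sqrt\gamma\,Y^i\mathcal M_i .\tag{B1}$$
For any metric perturbation $k$, with induced variations $\delta\gamma_{ij}$ and $\delta\pi^{ij}$, define
$$I[k]=\int\big(\delta\pi^{ij}\,\mathcal L_Y\gamma_{ij}+\pi^{ij}\mathcal L_Y\delta\gamma_{ij}\big)\,d^3x .$$
On the background, $\mathcal L_Y\gamma_{ij}$ and $\pi^{ij}$ are $O(\rho^{-2})$. This gives the bound in (17).

If $k$ satisfies the linearized momentum constraint, then (B1) and Gauss' law give
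$$I[k]=2\lim_{\rho\to\infty}\oint c^i\,\delta(\pi^j{}_i)\,dS_j=16\pi\,c\cdot P[k],$$
where $P[k]$ is the linearized ADM momentum. It vanishes for $h'$, which has compact spatial support.

The three terms of $\hat h$ in (14) contribute as follows.

- The variation $\dot g$ stays within the family of black holes at rest, so $P[\dot g]=0$.
- For $W=W_0+tW_1$ at fixed $t$, we have $\delta K_{ij}=-\partial_i\partial_jW^t+O(\rho^{-3+\epsilon})$. The field $c^i(\partial_i\partial_j-\delta_{ij}\nabla^2)W^t$ is a curl and has no flux through a sphere. Hence $P[\mathcal L_Wg]=0$.
- The ADM four-momentum transforms as a Lorentz vector [23]. Hence $P[\mathcal L_Bg]=\pm Mv$, the sign depending on the convention for the boost.

This establishes (17).
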